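# Non-Hermitian spin–boson dynamics: mode-independent convergence of the multiple Davydov D₂ Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that time-dependent variation with the multiple Davydov D₂ Ansatz converges for non-Hermitian spin–boson Hamiltonians, at a rate independent of the number of bath modes. The equations of motion are Tikhonov-regularized, and the unoccupied coherent states start from correlated Gaussian displacements. Suppose the spectral density has bounded moments up to order $2q$. Then, for every $p<q-\frac12$, multiplicity $M$ gives a wave-function error $O(M^{-p})$ with high probability. No superposition of $M$ coherent states achieves an order above $2q+\frac32$ on the same class. In particular, every algebraic order is attained for non-Hermitian Landau–Zener transitions in an Ohmic bath, at and beyond the exceptional point. We also derive a computable error bound for arbitrary trajectories that remains valid when the propagator is unbounded.

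## I. INTRODUCTION

Non-Hermitian Hamiltonians give a compact description of loss, gain and nonreciprocal coupling. In cavity quantum electrodynamics and polariton chemistry, they usually act on a few discrete levels coupled to many bosonic modes, which makes a direct solution of the time-dependent Schrödinger equation (TDSE) impractical.

The multiple Davydov D₂ (mD2) Ansatz replaces the wave function by a superposition of $M$ moving coherent states. Zhang, Shen, Yan, Sun, Gelin and Zhao [1] applied it to non-Hermitian Landau–Zener (LZ), Jaynes–Cummings (JC) and Holstein–Tavis–Cummings (HTC) models. They concluded that it is numerically exact. Their evidence is numerical, and the benchmarks they display have one and three modes.

Completeness of the coherent states does not imply that the variational trajectory converges. The equations become singular when amplitudes vanish or states approach one another [2], and the observed convergence depends on how they are regularized [3]. Existing theory covers regular variational manifolds [4] and single Gaussians in the semiclassical limit [5]. It also controls the error through the residual of the TDSE [6–8].

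The closest analysis is that of Feischl, Lasser, Lubich and Nick [9]. They bound the error of regularized variational dynamics by its defect, or by an assumed approximability of the exact time derivative. Such bounds do not show that the defect decreases with $M$. Their general estimates also require a one-sided Lipschitz condition, which the non-Hermitian LZ model of Ref. [1] violates. Rigorous guarantees do exist for other algorithms, including chain mappings [10], influence functionals [11] and coherent-state propagation through unitary Kerr circuits [12]. We know of no published mode-independent rate for variational mD2 dynamics, even in the Hermitian case.

This paper proves such a rate, with hypotheses only on the Hamiltonian and the input of the algorithm. Section II specifies the method. Section III states the results and applies them to the three models of Ref. [1]. The appendices contain the proofs. They borrow decreasing weights from Ovsyannikov [13], leverage-score sampling from the theory of random features [14], and the control of parameter motion from the analysis of "lazy" neural-network training [15].

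## II. METHODOLOGY

### A. The non-Hermitian Hamiltonian

We set $\hbar$ and a reference frequency equal to one. A system with $N_s$ levels is coupled to $N_b<\infty$ modes. For $f\in\mathbb C^{N_b}$, write $b^\dagger(f)=\sum_kf_kb_k^\dagger$ and $b(f)=\sum_kf_k^*b_k$. The number operator is $\hat N=\sum_kb_k^\dagger b_k$, and $|\cdot|$ is the Euclidean norm. The Hamiltonian is $H=H_B+H_1(t)$, with

$$
H_B=\sum_{k,l}\Omega_{kl}b_k^\dagger b_l,\qquad
H_1(t)=H_S(t)+\sum_{j=1}^{N_c}\big[V_jb^\dagger(f_j)+W_jb(\tilde f_j)\big].\tag{1}
$$

The system matrices $H_S(t)$, $V_j$ and $W_j$ obey no Hermiticity relation, and $H_S$ is continuous on $[0,T]$. The bath may be lossy: $\Omega=\Omega_0-i\Omega_1$, with $\Omega_0$ Hermitian and $0\le\Omega_1\le\kappa$. For an integer $q\ge1$, we assume

$$
\begin{gathered}
\|H_S(t)\|\le h,\qquad \|V_j\|,\|W_j\|\le1,\qquad \sum_j(|f_j|+|\tilde f_j|)\le\Lambda,\\
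|\Omega^lf_j|\le\mu\quad(0\le l\le q).
\end{gathered}\tag{2}
$$

The last condition bounds the moments of the spectral density up to order $2q$.

The exact state $\Psi(t)$ solves $i\dot\Psi=H\Psi$ with $\Psi(0)=\chi\otimes|0\rangle$ and $|\chi|=1$. Appendix A shows that there is exactly one solution that is continuously differentiable in all the norms

$$
\|\varphi\|_a=\|e^{a\hat N}\varphi\|,\qquad a\ge0 .
$$

A *constant* may depend on $T,N_c,h,\Lambda,\kappa,q,\mu$ and on the parameters $p,\gamma,P,\sigma$ introduced below. It never depends otherwise on the Hamiltonian, and in particular not on $N_b$, $N_s$ or the largest frequency. The letter $C$ denotes such constants.

### B. The multi-D₂ Ansatz and the regularized variational principle

Let $|\alpha\rangle$ be the normalized coherent state with displacement $\alpha\in\mathbb C^{N_b}$. The Ansatz is

$$
\Phi(t)=\sum_{n=1}^MA_n(t)\otimes|\alpha_n(t)\rangle,\qquad A_n\in\mathbb C^{N_s}.
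$$

We use the amplitude velocities of Ref. [2] and measure displacement velocities relative to the free motion:

$$
X_n=\dot A_n-A_n\operatorname{Re}\langle\alpha_n,\dot\alpha_n\rangle,\qquad u_n=\dot\alpha_n+i\Omega\alpha_n .
$$

Since $H_B|\alpha\rangle=b^\dagger(\Omega\alpha)|\alpha\rangle$, the residual of the TDSE is

$$
r=\dot\Phi+iH\Phi=\sum_n\big[X_n+A_nb^\dagger(u_n)\big]|\alpha_n\rangle+iH_1\Phi.\tag{3}
$$

The Dirac–Frenkel principle chooses the velocities that minimize $\|r\|$. With Tikhonov regularization [9], they instead minimize

$$
\|r\|^2+\varepsilon_0^2\sum_n|X_n|^2+\sum_n\varepsilon_n(\alpha_n)^2|u_n|^2 .\tag{4}
$$

Here $\varepsilon_0>0$, and $\varepsilon_1,\dots,\varepsilon_M$ are positive, locally Lipschitz functions. In the simplest case, all of them equal one number $\varepsilon$, and $\varepsilon^2$ is added to the diagonal of the variational linear system. The unique minimizer defines the equations of motion (EOM). We denote the minimum by $\delta(t)^2$.

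### C. Initial displacements and observables

We put $A_1(0)=\chi$, $\alpha_1(0)=0$, and $A_n(0)=0$ for $n\ge2$, so that $\Phi(0)=\Psi(0)$. Choose a set $\mathcal A\subset\{2,\dots,M\}$ of $m\ge M/2$ *sampled* states. Their initial displacements $z_n$ are independent, centered, circular complex Gaussian vectors with covariance $\mathbb E\,zz^\dagger=K=\sigma^2K_0$, where

$$
K_0=\sum_j\Big[f_jf_j^\dagger+T\int_0^T\dot F_j(s)\dot F_j(s)^\dagger ds\Big],\qquad F_j(s)=e^{i\Omega s}f_j.\tag{5}
$$

For one coupling channel and real frequencies $\omega_k$, this reads

$$
(K_0)_{kl}=f_kf_l^*\Big[1+T\omega_k\omega_l\int_0^Te^{i(\omega_k-\omega_l)s}ds\Big].
$$

Any remaining states may start anywhere in the ball $|\alpha|^2\le\ln M$.

Because the norm is not conserved, we normalize observables as $\langle Q\rangle_\varphi=\langle\varphi,Q\varphi\rangle/\|\varphi\|^2$.

## III. RESULTS AND DISCUSSION

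### A. Convergence with the multiplicity

**Theorem 1.** *Assume Eq. (2), and fix $0<p<q-\frac12$, $0<\gamma<\frac12$ and $P>0$. There is a constant $\sigma_0>0$, and for each $\sigma\in(0,\sigma_0]$ a constant $M_0$, with the following property. Let $M\ge M_0$, let $M^{-P}\le\varepsilon_0\le1$, and suppose that*

$$
\varepsilon_n(\alpha)\ge M^{-\gamma}\quad\text{whenever } n\in\mathcal A\ \text{ or }\ |\alpha|^2>\ln M.\tag{6}
$$

*Then, with probability at least $1-3/M$, the EOM have a unique solution on $[0,T]$, and*

$$
\sup_{0\le t\le T}\|\Phi(t)-\Psi(t)\|\le\eta:=M^{-p}+\varepsilon_0M^{-\gamma}.\tag{7}
$$

*On the same event, uniformly on $[0,T]$ and for all bounded $Q$,*

$$
|\langle Q\rangle_\Phi-\langle Q\rangle_\Psi|\le C\|Q\|\eta,\qquad
|\langle\hat N\rangle_\Phi-\langle\hat N\rangle_\Psi|\le C\eta\ln M.\tag{8}
$$

The proof is in Appendix B. The theorem has three immediate consequences.

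1. The choice $\varepsilon_0=M^{-p}$ gives an error of at most $2M^{-p}$, for any prescribed $p<q-\frac12$.
2. The regularization need not be removed. With one fixed $\varepsilon\in(0,1]$ throughout Eq. (4), the error is $O(M^{-\gamma})$ for any prescribed $\gamma<\frac12$.
3. The displacements of states outside $\mathcal A$ may be regularized arbitrarily weakly inside the ball $|\alpha|^2\le\ln M$. Their motion cannot spoil the bound.

The order cannot grow faster than linearly in $q$, however the coherent states are chosen.

**Theorem 2.** *For every $q$ and $M$, there is a Hamiltonian satisfying Eq. (2) with $T=2\pi$, $N_c=\Lambda=2$, $h=\kappa=0$ and $\mu=1$, and a choice of $\chi$, such that every mD2 state $\Phi$ of multiplicity $M$ obeys*

$$
\|\Phi-\Psi(T)\|\ge\pi\,2^{-2q-1}M^{-2q-3/2}.
$$

The example, given in Appendix C, has frequencies of both signs.

### B. Error of a computed trajectory

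Practical calculations use small $M$ and monitor $\|r\|$ [8]. Section III C shows that this norm alone is not a reliable measure of stability for non-Hermitian coupling. A weighted norm is. Define

$$
R_a=\|\Phi(0)-\Psi(0)\|_a+\int_0^t\|r(s)\|_a\,ds .
$$

**Theorem 3.** *Let $\Phi$ be any mD2 trajectory with continuously differentiable parameters, regularized or not. For every $a>0$,*

$$
\|\Phi(t)-\Psi(t)\|\le R_a\exp\Big(ht+\frac{e^{2a}\Lambda^2t^2}{4a}\Big).\tag{9}
$$

*In particular, if $R_1\ge eR_0>0$, then*

$$
\|\Phi(t)-\Psi(t)\|\le R_0\exp\Big[ht+\big(1+\tfrac14e^2\Lambda^2t^2\big)\sqrt{\ln(R_1/R_0)}\Big].\tag{10}
$$

The proof is in Appendix A. The bound is computable from the trajectory, because

$$
e^{a\hat N}|\alpha\rangle=e^{(e^{2a}-1)|\alpha|^2/2}|e^a\alpha\rangle,\qquad
e^{a\hat N}b^\dagger(f)=e^ab^\dagger(f)e^{a\hat N}.
$$

Thus $\|r\|_a^2$ is a finite sum of coherent-state matrix elements, just like $\|r\|^2$.

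### C. The non-Hermitian LZ transitions

The first model of Ref. [1] is

$$
H=\frac{vt}{2}\sigma_z+\Delta G+\sum_k\omega_kb_k^\dagger b_k+G\sum_k\frac{\lambda_k}{2}(b_k^\dagger+b_k),\qquad
G=\begin{pmatrix}0&1\\1-g&0\end{pmatrix},
$$

with spectral density $J(\omega)=2\alpha_0\omega e^{-\omega/\omega_c}$. It has the form (1) with one channel, $V=W=G/\|G\|$, and $f_k=\tilde f_k=\|G\|\lambda_k/2$.

Discretize the bath using any finite family of disjoint frequency bins. Let $\lambda_k^2$ be the integral of $J$ over bin $k$, and let $\omega_k$ be its $J$-weighted mean frequency. Jensen's inequality gives

$$
\sum_k\omega_k^{2l}\lambda_k^2\le\int_0^\infty\omega^{2l}J(\omega)\,d\omega=2\alpha_0(2l+1)!\,\omega_c^{2l+2}.
$$

Equation (2) therefore holds for every $q$ on any finite time window. Theorem 1 yields **every algebraic order of convergence, uniformly over these discretizations**. This holds at any coupling strength and for any $g$, including the exceptional point $g=1$ and the regime $g>1$. Equation (8) covers the spin polarization and the total phonon number.

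The same model shows that the loss in Eq. (10) is unavoidable. Take $g=2$, $v=\Delta=0$ and a single mode with $\omega,\lambda>0$, so that $G=i\sigma_y$. In the sector $\sigma_y=1$, a coherent state stays proportional to a coherent state $|\beta(t)\rangle$, with $\dot\beta=-i\omega\beta+\lambda/2$. The logarithm of its norm has derivative $\lambda\operatorname{Re}\beta(t)$. For a suitable phase of $\beta=\beta(0)$, the norm at time $t$ is

$$
c(t)\exp\big(2\lambda|\beta|\,|\sin(\omega t/2)|/\omega\big),
$$

where $c(t)>0$ does not depend on $\beta$. The propagator is therefore unbounded whenever $\sin(\omega t/2)\ne0$.

Now add $R_0|\sigma_y=1\rangle|\beta\rangle$ to $\Psi(0)$ and evolve exactly. The result is an mD2 trajectory with $M\le3$, $r=0$ and $\ln(R_1/R_0)=(e^2-1)|\beta|^2/2$. Its error is a fixed multiple of $R_0\exp\big(c'\sqrt{\ln(R_1/R_0)}\big)$ with $c'>0$. Hence no bound in terms of $R_0$ alone exists, and the square root in Eq. (10) is optimal.

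### D. The non-Hermitian multimode JC model

In the notation of Ref. [1], $\Omega$ is diagonal with entries $\omega_k-i\kappa_k/2$. There is one channel, with $V=\sigma_-$, $W=\sigma_+$ and $f_k=\tilde f_k=g_k/2$. Atomic decay is part of $H_S$.

If the frequencies, the loss rates and $\sum_kg_k^2$ stay bounded as modes are added, Theorem 1 again gives every order, uniformly in $N_b$. The conclusion survives a coherent drive of the atom and the inclusion of counter-rotating terms. In those cases the single-excitation solution used as a benchmark in Ref. [1] is unavailable.

### E. The non-Hermitian HTC model

Consider $N$ molecules sharing one excitation with the cavity. The electronic and photonic states form a system with $N_s=N+1$, and cavity loss belongs to $H_S$. The phonons couple through $N_c=N$ channels, with

$$
V_j=W_j=|j\rangle\langle j|,\qquad (f_j)_k=(\tilde f_j)_k=-\lambda\omega_ke^{-ikj}/\sqrt N .
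$$

The phonon band is bounded, so every order is attained for each fixed $N$. Here the constants depend on $N$ through $N_c$ and $\Lambda$.

## IV. CONCLUSION

The numerical exactness reported in Ref. [1] holds as a theorem for the regularized mD2 equations with the initialization (5). The rate is independent of the number of modes and is arbitrarily high for the standard Ohmic bath. Theorem 3 bounds the error of any individual trajectory, including an unregularized one.

Theorem 1 is asymptotic and concerns continuous time. Its threshold $M_0$ grows rapidly with the time interval and the coupling. The proof keeps the sampled states near their free orbits, so it does not explain why multiplicities of three to five often suffice. It also does not cover the fully unregularized equations or initial noise that is independent from mode to mode. The best order on the class (2) is located only between $q-\frac12$ and $2q+\frac32$.

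## APPENDIX A: Derivation of the weighted estimates

In this appendix, $f_j$ and $\tilde f_j$ may depend continuously on time.

Write $\mathbf e_\alpha=e^{|\alpha|^2/2}|\alpha\rangle$. For a matrix $B$, define its second quantization by $\Gamma(B)\mathbf e_\alpha=\mathbf e_{B\alpha}$. It commutes with $\hat N$, and it is a contraction if $B$ is. Put $U(t)=e^{-i\Omega t}$. For $t\ge0$,

$$
\|U(t)\|\le1,\qquad \|U(-t)\|\le e^{\kappa t},\qquad e^{-iH_Bt}=\Gamma(U(t)).
$$

The standard bounds $\|b(f)\varphi\|\le|f|\,\|\hat N^{1/2}\varphi\|$ and $\|b^\dagger(f)\varphi\|\le|f|\,\|(\hat N+1)^{1/2}\varphi\|$ imply

$$
\|H_1\varphi\|_a\le h\|\varphi\|_a+\Lambda e^a\|(\hat N+1)^{1/2}\varphi\|_a.\tag{A1}
$$

**Existence.** For $0<d\le1$ and $x\ge0$, we have $\sqrt{x+1}\le d^{-1/2}e^{dx}$. Hence

$$
\|H_1\varphi\|_a\le(h+\Lambda e^ad^{-1/2})\|\varphi\|_{a+d}.
$$

Expand $\Psi$ in the Dyson series in $H_1$, and use $d=1/n$ for each of the $n$ factors in the $n$th term. This gives

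$$
\|\Psi(t)\|_a\le\sum_{n\ge0}\frac{t^n}{n!}\big(h+\Lambda e^{a+1}\sqrt n\big)^n<\infty.\tag{A2}
$$

The series converges uniformly on $[0,T]$ in every norm and solves the Duhamel equation. Since $N_b$ is finite, $H$ is bounded from $\|\cdot\|_{a+1}$ to $\|\cdot\|_a$. The sum is therefore a continuously differentiable solution in every norm.

**Proof of Theorem 3.** Let $\xi=\Phi-\Psi$, so that $\dot\xi=-iH\xi+r$. For $t>0$, set $a(s)=a(1-s/t)$ and $\zeta(s)=e^{a(s)\hat N}\xi(s)$. Conjugation by $e^{a(s)\hat N}$ multiplies $b^\dagger$ and $b$ by $e^{a(s)}$ and $e^{-a(s)}$. It leaves $H_B$ unchanged, and $\operatorname{Im}\langle\zeta,H_B\zeta\rangle\le0$. Moving each creation operator to the left side of the inner product, we obtain

$$
\begin{aligned}
\frac12\frac{d}{ds}\|\zeta\|^2
&\le-\frac at\|\hat N^{1/2}\zeta\|^2+\Lambda e^a\|\hat N^{1/2}\zeta\|\,\|\zeta\|+h\|\zeta\|^2+\|r\|_a\|\zeta\|\\
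&\le\Big(h+\frac{e^{2a}\Lambda^2t}{4a}\Big)\|\zeta\|^2+\|r\|_a\|\zeta\|.
\end{aligned}
$$

Since $\zeta(t)=\xi(t)$, Gronwall's inequality gives Eq. (9). Applied to the difference of two exact solutions, the same calculation proves uniqueness.

Hölder's inequality gives $R_a\le R_0^{1-a}R_1^a$ for $0\le a\le1$. The choice $a=[\ln(R_1/R_0)]^{-1/2}$ yields Eq. (10). ∎

## APPENDIX B: Derivation of the convergence rate

We first show that freely moving sampled states approximate $-iH_1\Psi$ with small coefficients. We then show that the nonlinear EOM preserve this property.

Choose $p'$ with $\max(p,\gamma)<p'<q-\frac12$. If $q=1$, put $\theta=1$. Otherwise choose $\theta\in(\frac1{2q-1},1]$ with $2p'\theta<1$. In both cases we can fix $\nu\ge2$ such that

$$
\beta:=2p'\theta\,\frac{\nu}{\nu-1}<1 .
$$

Write $L=\ln M$. The constant $M_0$ is increased as needed.

### 1. The covariance

By Eq. (2), $\operatorname{tr}K_0\le C$. For $q\ge2$, divide $[0,T]$ into $n$ equal intervals. On each interval, replace $\dot F_j$ by a Taylor polynomial of degree $q-2$. Since $|F_j^{(q)}|\le e^{\kappa T}\mu$, the error is at most $Cn^{1-q}$.

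Let $\Pi$ project onto the span of the $f_j$ and all the Taylor coefficients. Its rank is at most $N_cqn$, and $\operatorname{tr}[(1-\Pi)K_0]\le Cn^{2-2q}$. By Ky Fan's principle, the decreasingly ordered eigenvalues $x_i$ of $K_0$ satisfy

$$
\sum_{i>N_cqn}x_i\le Cn^{2-2q}.
$$

Monotonicity then gives $x_i\le Ci^{1-2q}$. Thus $\operatorname{tr}K_0^\theta\le C$ for every $q\ge1$. We choose $\sigma_0$ so that

$$
\operatorname{tr}K\le\operatorname{tr}K^\theta\le\frac1{2\nu}\qquad(\sigma\le\sigma_0).\tag{B1}
$$

Write $z=K^{1/2}w$, where $w$ is a standard complex Gaussian vector. For $B\ge0$ with $\operatorname{tr}B\le\frac12$,

$$
\mathbb E\,e^{\langle w,Bw\rangle}=\det(1-B)^{-1}\le2.\tag{B2}
$$

Taking $B=2K$ and using Markov's inequality, we find that

$$
\max_{n\in\mathcal A}|z_n|^2\le L\tag{B3}
$$

except with probability at most $2/M$.

### 2. Representation of the exact solution

Let $\rho=\mathbb E|z\rangle\langle z|$ and $S=[K(1+K)^{-1}]^{1/2}$. A Gaussian integral gives $\langle\mathbf e_x,\rho\,\mathbf e_y\rangle=\det(1+K)^{-1}e^{\langle x,S^2y\rangle}$. Therefore

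$$
\rho=\det(1+K)^{-1}\,\Gamma(S^2).\tag{B4}
$$

We claim that, for all $t\in[0,T]$,

$$
-iH_1(t)\Psi(t)=\Gamma(U(t))\,\rho^{1/2}\varphi(t),\qquad\|\varphi(t)\|\le C.\tag{B5}
$$

Since $F_j(t)=f_j+\int_0^t\dot F_j\,ds$, the Cauchy–Schwarz inequality and $\|K\|\le1$ give

$$
F_j(t)F_j(t)^\dagger\le2K_0\le4\sigma^{-2}S^2 .
$$

Thus $F_j=SF_j^\sharp$, where $F_j^\sharp$ is obtained by applying the pseudoinverse of $S$. It is continuous and satisfies $|F_j^\sharp|\le2/\sigma$. Define

$$
H^\sharp(t)=H_S(t)+\sum_j\big[V_jb^\dagger(F_j^\sharp(t))+W_jb(SU(t)^\dagger\tilde f_j)\big].
$$

Let $\psi^\sharp$ solve $i\dot\psi^\sharp=H^\sharp\psi^\sharp$ with $\psi^\sharp(0)=\Psi(0)$. Equations (A1) and (A2) apply with $\Lambda$ replaced by $\Lambda+2N_c/\sigma$, so $\|H^\sharp\psi^\sharp\|\le C$.

The identities $b^\dagger(Bf)\Gamma(B)=\Gamma(B)b^\dagger(f)$ and $b(f)\Gamma(B)=\Gamma(B)b(B^\dagger f)$ imply $H_1\Gamma(US)=\Gamma(US)H^\sharp$. Hence $\Gamma(US)\psi^\sharp$ solves the TDSE, and it equals $\Psi$ by uniqueness. This proves Eq. (B5), with $\varphi=-i\det(1+K)^{1/2}H^\sharp\psi^\sharp$.

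### 3. Approximation by the sampled states

Put $\tau=m^{-2p'}$ and $\hat\rho=m^{-1}\sum_{n\in\mathcal A}|z_n\rangle\langle z_n|$. We show that

$$
\hat\rho+\tau\ge\tfrac12(\rho+\tau)\tag{B6}
$$

except with probability at most $1/M$. It suffices to work in the Fock space over the range of $K$. There $\rho$ is injective, and both $\rho$ and $\hat\rho$ vanish on the orthogonal complement.

Define the leverage score $\ell(z)=\langle z|(\rho+\tau)^{-1}|z\rangle$. The inequality $x+\tau\ge x^{1-\theta}\tau^\theta$ and Eq. (B4) give

$$
\ell(z)\le\tau^{-\theta}\det(1+K)^{1-\theta}\exp\big\langle w,[K^\theta(1+K)^{1-\theta}-K]w\big\rangle .
$$

The matrix in brackets is at most $K^\theta$, because $(1+K)^{1-\theta}\le1+K^{1-\theta}$. Equations (B1) and (B2) then imply

$$
\mathbb E\ell^\nu\le2e^{1/2}\tau^{-\nu\theta}\le4\tau^{-\nu\theta},\qquad\mathbb E\ell\le4m .
$$

Set $\ell_*=(16\tau^{-\nu\theta})^{1/(\nu-1)}$. Then $1\le\ell_*\le16m^\beta$, and $\mathbb E[\ell\,\mathbf 1_{\ell>\ell_*}]\le\ell_*^{1-\nu}\,\mathbb E\ell^\nu\le\frac14$. Define

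$$
Y_n=\mathbf 1_{\ell(z_n)\le\ell_*}(\rho+\tau)^{-1/2}|z_n\rangle\langle z_n|(\rho+\tau)^{-1/2},\qquad
\rho_\tau=\rho(\rho+\tau)^{-1}.
$$

These operators satisfy

$$
\rho_\tau-\tfrac14\le\mathbb EY_n\le\rho_\tau,\qquad
\|\mathbb EY_n-Y_n\|\le\ell_*,\qquad
\mathbb E(\mathbb EY_n-Y_n)^2\le\ell_*\rho_\tau .
$$

We use the matrix Bernstein inequality with intrinsic dimension [16, Theorem 7.7.1]. Let $B_n$ be independent, centered Hermitian matrices with $\|B_n\|\le b$ and $\sum_n\mathbb EB_n^2\le\mathcal V$. For $x\ge\|\mathcal V\|^{1/2}+b/3$, it states that

$$
\Pr\Big[\lambda_{\max}\Big(\sum_nB_n\Big)\ge x\Big]\le\frac{4\operatorname{tr}\mathcal V}{\|\mathcal V\|}\exp\Big(\frac{-x^2/2}{\|\mathcal V\|+bx/3}\Big).
$$

Take $B_n=\mathbb EY_n-Y_n$, $b=\ell_*$, $\mathcal V=m\ell_*\rho_\tau$ and $x=m/4$. The condition on $x$ holds for large $M$ because $\beta<1$. The vacuum eigenvalue of $\rho$ is at least $e^{-1/4}\ge\tau$, so $\frac12\le\|\rho_\tau\|\le1$. Also $\operatorname{tr}\rho_\tau=\mathbb E\ell\le4m$.

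Apply the inequality to the compressions onto the span of the first $d$ eigenvectors of $\rho$, and let $d\to\infty$. The bound is independent of $d$, and the largest eigenvalues increase with $d$. Hence $\sum_nB_n\le m/4$, except with probability at most

$$
32m\,e^{-m/(35\ell_*)}\le1/M .
$$

Outside this event, $m^{-1}\sum_nY_n\ge\rho_\tau-\frac12$. Dropping the indicators and multiplying on both sides by $(\rho+\tau)^{1/2}$ gives Eq. (B6).

Now let $y=\rho^{1/2}\varphi(t)$, and define the system vectors $c_n=m^{-1}\langle z_n|(\hat\rho+\tau)^{-1}y\rangle$. Write $|c|^2=\sum_n|c_n|^2$. Since $y-\sum_nc_n|z_n\rangle=\tau(\hat\rho+\tau)^{-1}y$, Eq. (B6) gives

$$
\Big\|y-\sum_nc_n|z_n\rangle\Big\|^2+\tau m|c|^2=\tau\langle y,(\hat\rho+\tau)^{-1}y\rangle\le2\tau\|\varphi(t)\|^2 .
$$

Apply the contraction $\Gamma(U(t))$. It maps $|z_n\rangle$ to $|U(t)z_n\rangle$ times a factor in $(0,1]$, which we absorb into $c_n$. For all $t\in[0,T]$ simultaneously, we obtain

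$$
\Big\|\sum_{n\in\mathcal A}c_n|U(t)z_n\rangle+iH_1\Psi\Big\|\le CM^{-p'},\qquad|c|\le CM^{-1/2}.\tag{B7}
$$

### 4. The nonlinear evolution

Assume Eqs. (B3) and (B6), which hold together with probability at least $1-3/M$. The EOM are locally Lipschitz in the parameters, so they have a unique local solution. Let $\xi=\Phi-\Psi$ and $I(t)=\int_0^t\delta\,ds$. Consider the maximal subinterval of $[0,T]$ on which the solution exists and $I\le M^{-\gamma}$.

*Displacements.* Since $\Omega_1\ge0$, we have $d|\alpha_n|/dt\le|u_n|$. By Eqs. (4) and (6), $|u_n|\le M^\gamma\delta$ whenever $|\alpha_n|^2>L$. Hence

$$
|\alpha_n|\le\sqrt L+1\quad\text{for all }n.\tag{B8}
$$

For $n\in\mathcal A$, let $d_n=\alpha_n-U(t)z_n=\int_0^tU(t-s)u_n(s)\,ds$. Equation (6) and Minkowski's inequality give

$$
\Big(\sum_{n\in\mathcal A}|d_n|^2\Big)^{1/2}\le M^\gamma I.\tag{B9}
$$

*Amplitudes.* Write $\Phi=\sum_n\tilde A_n\mathbf e_{\alpha_n}$, where $\tilde A_n=A_ne^{-|\alpha_n|^2/2}$. Then $d\tilde A_n/dt=X_ne^{-|\alpha_n|^2/2}$, so

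$$
\sum_n|\tilde A_n|\le1+\sqrt M\,I/\varepsilon_0\le1+M^{P+1/2}.\tag{B10}
$$

*The unbounded coupling.* We have $\|\mathbf e_\alpha\|_1=\exp(e^2|\alpha|^2/2)$. Equations (B8), (B10) and (A2) therefore give $\|\xi\|_1\le M^{C_1}$ for a constant $C_1$. Split $\xi$ at the boson number $n_*=2(C_1+p')L$. Since $\sqrt{x+1}\le e^{x/2}$,

$$
\|(\hat N+1)^{1/2}\xi\|\le\sqrt{n_*+1}\,\|\xi\|+e^{-n_*/2}\|\xi\|_1 .
$$

By Eq. (A1),

$$
\|H_1\xi\|\le C\sqrt L\,\|\xi\|+CM^{-p'}.\tag{B11}
$$

*The defect.* As in Ref. [9], we bound $\delta$ by inserting a trial velocity. Since $|\langle\alpha|\alpha'\rangle|=e^{-|\alpha-\alpha'|^2/2}$, there are phases $\phi_n$ with

$$
\big\|e^{i\phi_n}|\alpha_n\rangle-|U(t)z_n\rangle\big\|^2=2-2e^{-|d_n|^2/2}\le|d_n|^2 .
$$

In Eq. (4), take $X_n=e^{i\phi_n}c_n$ for $n\in\mathcal A$, and set all other velocities to zero. Equations (3), (B7) and (B9), with the Cauchy–Schwarz inequality, give

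$$
\delta\le CM^{-p'}+C\varepsilon_0M^{-1/2}+CM^{\gamma-1/2}I+\|H_1\xi\|.\tag{B12}
$$

*Closing the estimate.* Since $H_B$ is dissipative, $d\|\xi\|/dt\le\|H_1\xi\|+\delta$ almost everywhere. By Eqs. (B11) and (B12), the function $Z=\|\xi\|+I$ satisfies $Z(0)=0$ and

$$
\dot Z\le C\sqrt L\,Z+C\big(M^{-p'}+\varepsilon_0M^{-1/2}\big).
$$

Gronwall's inequality yields

$$
Z\le\big(M^{-p'}+\varepsilon_0M^{-1/2}\big)e^{C\sqrt{\ln M}}.
$$

The last factor grows more slowly than any positive power of $M$. Because $p'>\max(p,\gamma)$ and $\gamma<\frac12$, we have $Z\le\min(\eta,\frac12M^{-\gamma})$ for $M\ge M_0$.

Thus $I$ never reaches $M^{-\gamma}$. Equations (B8) and (B10) keep the parameters in a compact set, so the solution extends to $T$. This proves Eq. (7).

### 5. Observables

We need a lower bound on the norm. Let $x=-\ln\|\Psi\|$ and $\bar n=\langle\hat N\rangle_\Psi$. Jensen's inequality gives $e^{\bar n}\le\|\Psi\|_1/\|\Psi\|$, so $0\le\bar n\le C_2+x$ for a constant $C_2$. The TDSE gives

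$$
\dot x\le h+\Lambda\sqrt{\bar n}+\kappa\bar n\le C(1+C_2+x).
$$

Hence $x\le C$ on $[0,T]$. For $M\ge M_0$, both $\|\Psi\|$ and $\|\Phi\|$ are therefore bounded above and below by positive constants. The first part of Eq. (8) now follows from Eq. (7).

For the second part, the same splitting at $n_*$, with $n\le e^{n/2}$, gives $\|\hat N\xi\|\le n_*\|\xi\|+M^{-p'}\le CL\eta$. It remains to use $\langle\Psi,\hat N\Psi\rangle\le C$ and

$$
|\langle\Phi,\hat N\Phi\rangle-\langle\Psi,\hat N\Psi\rangle|\le\|\hat N\xi\|\,(\|\Phi\|+\|\Psi\|).
$$

This completes the proof of Theorem 1. ∎

## APPENDIX C: Derivation of the lower bound

Take three levels and two families of modes, $a_k$ and $c_k$, with $1\le k\le2M$. Put $\lambda=(2M)^{-q-1/2}$, $\chi=|1\rangle$, and

$$
H=\sum_kk\,(a_k^\dagger a_k-c_k^\dagger c_k)+\lambda\sum_k\big(|2\rangle\langle1|a_k^\dagger+|3\rangle\langle2|c_k^\dagger\big).
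$$

Since $\lambda^2\sum_kk^{2l}\le1$ for $l\le q$, Eq. (2) holds with the stated constants.

The Dyson series ends at second order, and the free propagator is the identity at $T=2\pi$. The amplitude of $|3\rangle\,a_k^\dagger c_l^\dagger|0\rangle$ in $\Psi(T)$ is therefore

$$
-\lambda^2\int_0^{2\pi}dt\,e^{-ilt}\int_0^tds\,e^{iks}=\frac{2\pi i\lambda^2}{k}\,\delta_{kl}.
$$

For a single coherent state, the corresponding matrix of amplitudes has rank at most one. For an mD2 state it has rank at most $M$. The Eckart–Young theorem gives

$$
\|\Phi-\Psi(T)\|^2\ge\sum_{k=M+1}^{2M}\Big(\frac{2\pi\lambda^2}{k}\Big)^2\ge\frac{\pi^2\lambda^4}{M}.
$$

Substituting $\lambda$ proves Theorem 2. ∎
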